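\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\iHom}{R\underline{\operatorname{Hom}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QAff}{\mathsf{QAff}}
\newcommand{\Afnd}{\mathsf{Afnd}^\dagger}
\newcommand{\prolim}{\mathop{\text{``}\varprojlim\text{''}}}

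\title{\large\bf Grothendieck duality for dagger analytic varieties with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Grothendieck duality for quasicoherent sheaves along every smooth morphism of dagger analytic varieties. The morphism may have a boundary and need not be separated. More generally, we construct an adjunction $f_!\dashv f^!$ for every morphism, compute $f^!$ locally, and show that it is a twist of $f^*$ exactly when $f$ is locally of finite Tor-dimension. The functor $f_!$ takes values in a category obtained by adjoining one pro-object to Ind-Banach spaces. Some enlargement of this kind is unavoidable.
\end{abstract}

\tableofcontents

\section{Introduction}

Grosse-Kl\"onne's dagger spaces \cite{GK} give a good cohomology theory to $p$-adic spaces with boundary, such as the closed unit disk. Let $K/\mathbb{Q}_p$ be a complete field extension and let $\V$ be the derived $\infty$-category of $\mathsf{IndBan}_K$. Soor \cite{Soor23} attached to each dagger analytic variety $X$ a category $\QCoh(X)$, glued from the categories
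\[
\QCoh(\Sp(A))=\Mod_A(\V).
\]
He also defined a pushforward with compact supports, which we shall denote by $f_c$. His duality theorem \cite[Theorem 1.4]{Soor23} states that the right adjoint of $f_c$ commutes with restrictions and is a twist of $f^*$, provided that $f$ is smooth, \emph{exhaustible} and \emph{partially proper}. Partial properness forbids a boundary, so the theorem does not apply to the structure morphism of any affinoid of positive dimension. The purpose of this article is to remove these hypotheses.

There is an obstruction to doing so. Let $f:\mathbb{D}^1_K\to\Sp(K)$ be the closed dagger disk. On global sections, the image of
\[
f^*\Big(\prod_{\mathbb N}K\Big)\to\prod_{\mathbb N}f^*K=\prod_{\mathbb N}K\langle T\rangle^\dagger
\]
consists of sequences which converge on a \emph{common} disk of radius $>1$. So $f^*$ does not preserve products, and no functor with values in $\QCoh(\Sp(K))$ is left adjoint to $f^*[1]$. Compactly supported cohomology has to take values in a larger category.

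One new object turns out to be enough. We adjoin to $\V$ the ring of functions on the open unit disk, regarded as the \emph{pro}-Banach algebra
\[
P:=\prolim_{r<1}K\langle S/r\rangle .
\]
For a function $a$, the algebra $P$ lets us describe the locus $|a|>1$. When $a$ is power-bounded, this locus is invisible to Ind-Banach modules, but it records the boundary in the enlarged category. Removing these loci gives the following.

\begin{thm}\label{thm:A}(cf.\ \S\ref{sec:sheaves}).
There is a $\mathsf{CAlg}(\mathsf{Pr}^L_{\mathsf{st}})$-valued sheaf $\D$ on dagger analytic varieties, with fully faithful, colimit-preserving, symmetric monoidal functors $\QCoh(X)\subseteq\D(X)$. These commute with all pullbacks and with pushforwards along qcqs morphisms.
\end{thm}

\begin{thm}\label{thm:B}(cf.\ \S\ref{sec:shriek}).
Let $f:X\to Y$ be any morphism of dagger analytic varieties.
\begin{enumerate}[(i)]
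\item There is an adjunction $f_!:\D(X)\leftrightarrows\D(Y):f^!$, compatible with composition. The functor $f_!$ satisfies the projection formula, and base change in Tor-independent squares.
\item If $f$ is an open immersion then $f^!\simeq f^*$. Consequently, for every $f$, the functor $f^!$ commutes with restrictions on $X$ and on $Y$.
\item If $f$ is exhaustible and partially proper, then $f_!$ restricts to $f_c$ on $\QCoh(X)$.
\end{enumerate}
\end{thm}

Our main result determines $f^!$. We write $\Coh^+(X)\subseteq\QCoh(X)$ for the objects which are locally bounded below with finitely generated cohomology modules.

\begin{thm}\label{thm:C}(cf.\ \S\ref{sec:duality}).
Let $f:X\to Y$ be any morphism of dagger analytic varieties.
\begin{enumerate}[(i)]
\item The functor $f^!$ takes $\Coh^+(Y)$ to $\Coh^+(X)$. If $Y=\Sp(A)$ and $X=\Sp(B)$, with $B$ a quotient of $C=A\langle T_1,\dots,T_n\rangle^\dagger$, then
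\[
f^!N\simeq\iHom_C(B,C\otimes_AN)[n]\quad\text{in }\QCoh(X)
\]
for every bounded below $N\in\QCoh(Y)$.
\item The canonical morphism $f^!1_Y\otimes f^*\to f^!$ is an equivalence if and only if $f$ is locally of finite Tor-dimension. In that case $f^!$ takes $\QCoh(Y)$ to $\QCoh(X)$ and commutes with Tor-independent base change.
\item If $f$ is smooth of relative dimension $d$, there is a canonical equivalence $f^!\simeq\Omega^d_{X/Y}[d]\otimes f^*$. In particular
\[
\RHom(f_!M,N)\simeq\RHom\big(M,\Omega^d_{X/Y}[d]\otimes f^*N\big)
\]
for all $M\in\QCoh(X)$ and $N\in\QCoh(Y)$, and $f^!\simeq f^*$ whenever $f$ is \'etale.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:B}(iii), this contains \cite[Theorem 1.4]{Soor23}. In the presence of a boundary $f_!$ differs from $f_c$ and need not preserve $\QCoh$, as the closed disk shows it must. Part (ii) applies to every morphism to $\Sp(K)$, and gives Serre duality on every dagger analytic variety (Corollary \ref{cor:serre}).

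Let us compare this with earlier work. The duality theorems of van der Put \cite{vdP} and Abe--Lazda \cite{AL} concern smooth partially proper morphisms. So does Soor's recent theorem \cite{Soor26}, which identifies the dualizing object for derived rigid spaces; he notes that the method adapts to dagger spaces. In solid geometry, duality is known for smooth morphisms of rigid spaces with boundary \cite{RC}, but there the functions on the closed disk form the Tate algebra, and overconvergence is lost. In \cite{ABLRS}, as in \cite{Soor23}, dagger affinoids behave cohomologically as proper spaces. For dagger spaces with boundary, the closest result we know is Grosse-Kl\"onne's Serre duality for coherent sheaves on smooth affinoids over the base field \cite[\S4]{GK}.

Several ideas are borrowed. The use of pro-objects for compact supports goes back to Deligne's appendix to \cite{RD}. Our construction of $\D$ is modelled on the solid approach to duality for schemes \cite[Lectures VIII--XI]{Condensed}. The description of open subspaces by idempotent algebras, and the Laurent series argument in Proposition \ref{prop:disk}, are due to Clausen--Scholze \cite{CS}. We use the general construction of six-functor formalisms \cite{Mann,HM} and Verdier's diagonal argument \cite{Verdier}. Our contribution is the choice of the category $\W$ in \S\ref{sec:ambient} and the results of \S\ref{sec:sheaves}, which make these methods apply to dagger spaces without changing the structure sheaf or losing any quasicoherent sheaves.

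\section{The ambient $\infty$-category}\label{sec:ambient}

Banach spaces are non-Archimedean and subject to a cardinality cutoff, as in \cite[\S3]{Soor23}. All radii lie in $\sqrt{|K^\times|}$. The symbol $\otimes$ is the derived tensor product, $\widehat\otimes$ is the underived completed tensor product, and $\iHom$ is the internal Hom. The category $\V$ is compactly generated by the projective Banach spaces $c_0(I)$, which are closed under $\otimes$. We write $\V^c$ for its compact objects, and use the left $t$-structure, for which each $\RHom(c_0(I),-)$ is $t$-exact.

Let $W_n=K\langle T_1,\dots,T_n\rangle^\dagger$. Given a presentation $A=W_n/(g_1,\dots,g_m)$, we call the images $t_i$ of the $T_i$ \emph{generators} of $A$. For $\varrho>1$ close to $1$, put
\[
A_\varrho=K\langle T_1/\varrho,\dots,T_n/\varrho\rangle/(g_1,\dots,g_m).
\]
Then $A=\varinjlim_\varrho A_\varrho$, and $\Sp(A)$ is the locus $\max_i|t_i|\le1$ in $\Sp(A_\varrho)$. We write $A^\circ$ for the elements of supremum norm $\le1$. We use the following standard facts.
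\begin{enumerate}[(F1)]
\item Banach spaces of countable type are projective \cite[Proposition 10.4]{Schneider}. An exact bounded complex of Banach spaces is zero in $\V$, by the open mapping theorem.
\item On an affinoid subdomain of $\Sp(A_\varrho)$ disjoint from $\Sp(A)$, one has $\max_i|t_i|\ge\sigma$ for some $\sigma>1$. This is the maximum principle \cite[\S7.3.4]{BGR}.
\item Finitely generated $A$-modules form a full abelian subcategory of the heart of $\Mod_A(\V)$, closed under extensions; cf.\ \cite[\S3.2]{Soor23}. (An exact sequence spreads out to some $A_\varrho$, where it is strict, and $A$ is projective in the heart.) So we may compute with finite free resolutions.
\item The ring $W_n$ is regular of dimension $n$. Affinoid localizations, and the maps $A[T]\to A\langle T\rangle^\dagger$, are flat as maps of rings; cf.\ \cite[\S\S1--2]{GK}. The functor $W_n\otimes-$ is $t$-exact, being a filtered colimit of functors of the form $V\mapsto c_0(\mathbb N,V)$.
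\end{enumerate}

The category $\operatorname{Pro}(\V^c)$ is stable and symmetric monoidal, with tensor products and finite colimits computed levelwise. Put $P_r=K\langle S/r\rangle$ and $P=\prolim_{r<1}P_r$.

\begin{defn}
Let $\W_0\subseteq\operatorname{Pro}(\V^c)$ be the thick subcategory generated by the objects $c_0(I)\otimes P^{\otimes n}$, $n\ge0$. We set $\W:=\operatorname{Ind}(\W_0)$.
\end{defn}

Thus $\W$ is presentably symmetric monoidal, and the functor $\V=\operatorname{Ind}(\V^c)\to\W$ is fully faithful, symmetric monoidal and colimit-preserving. The object $P$ is compact in $\W$. It is also the limit of the $P_r$ in $\W$, and hence a commutative $K[S]$-algebra.

\begin{lem}\label{lem:hom}
\begin{enumerate}[(i)]
\item For $Q=\prolim_jQ_j\in\W_0$ and $M\in\V$, one has $\RHom(Q,M)\simeq\varinjlim_j\RHom(Q_j,M)$.
\item Let $M$ be the limit in $\V$ of a tower $(M_k)$. Suppose that $\Fib(M\to M_k)\in\V^{\ge n_k}$ with $n_k\to\infty$. Then $M$ is also the limit in $\W$.
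\end{enumerate}
\end{lem}
\begin{proof}
(i): This holds for compact $M$, and both sides commute with filtered colimits in $M$.

(ii): Let $Q=c_0(I)\otimes P^{\otimes n}$. This is a pro-system of projective Banach spaces, so by (i) the complex $\RHom(Q,\Fib(M\to M_k))$ lies in degrees $\ge n_k$. Its limit over $k$ therefore vanishes, and such $Q$ generate $\W$.
\end{proof}

A commutative $R$-algebra $Z$ is \emph{idempotent} if $Z\otimes_RZ\simeq Z$. Being a $Z$-module is then a property of an $R$-module, stable under limits, colimits and tensor products with arbitrary modules. We put
\[
E:=P\otimes_{K[S]}K[S^{\pm1}],
\]
regarded as a $K[T]$-algebra through $T=S^{-1}$. It represents the locus $|T|>1$. Since $K[S^{\pm1}]=K[S,T]/(1-ST)$, we have
\begin{equation}\label{eq:E}
E\simeq\Cofib\big(1-ST:K[T]\otimes P\to K[T]\otimes P\big).
\end{equation}

\begin{lem}\label{lem:idem}
The following hold in $\W$.
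\begin{enumerate}[(i)]
\item $P$ is idempotent over $K[S]$, and $E$ is idempotent over $K[T]$.
\item $K[S]/S^m$ and $K[S^{\pm1}]/K[S]$ are $P$-modules.
\item $W_1/K[T]$ is an $E$-module.
\item If $P$ is made into a $K[T]$-algebra by $T\mapsto S$, then $E\otimes_{K[T]}P\simeq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): $P\otimes_{K[S]}P$ is the cofiber of $S_1-S_2$ on $P\otimes P$. At level $r$ this is $K\langle S_1/r,S_2/r\rangle/(S_1-S_2)=P_r$. Hence $E$ is idempotent over $K[T^{\pm1}]$, which is idempotent over $K[T]$.

(ii): We have $K[S]/S^m=P/S^m$ levelwise, and $K[S^{\pm1}]/K[S]$ is a colimit of these modules.

(iii): We must show that $E/K[T]\to(W_1\otimes_{K[T]}E)/W_1$ is an equivalence. Let $SP\subseteq P$ be the summand of series without constant term. Since $E=\varinjlim_mS^{-m}P$, the map $K[T]\oplus SP\to E$ is an equivalence. By \eqref{eq:E},
\[
W_1\otimes_{K[T]}E\simeq\varinjlim_{\varrho>1}\ \prolim_{r<1}\ K\langle T/\varrho,S/r\rangle/(1-ST).
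\]
For $r\varrho\ge1$, the last ring consists of the functions on the annulus $1/r\le|T|\le\varrho$, so it equals $K\langle T/\varrho\rangle\oplus SP_r$. Hence $W_1\oplus SP\to W_1\otimes_{K[T]}E$ is an equivalence. Both quotients are thus identified with $SP$.

(iv): This object is the cofiber of $1-S_1S_2$ on $P\otimes P$, and $1-S_1S_2$ is a unit at each level.
\end{proof}

\section{Quasi-affine spaces}\label{sec:qaff}

In this section a \emph{space} is an object $X$ of the opposite category of $\mathsf{CAlg}(\mathsf{Pr}^L_{\mathsf{st}})_{\W/}$. We write $\D(X)$ for the corresponding category. Fiber products of spaces correspond to relative tensor products of categories.

\begin{defn}
\begin{enumerate}[(i)]
\item A morphism $X\to Y$ is \emph{affine} if $\D(X)=\Mod_B(\D(Y))$ for a commutative algebra $B$ in $\D(Y)$. We then write $X=\Spec_Y(B)$, omitting $Y$ when $\D(Y)=\W$.
\item A morphism $U\to Y$ is an \emph{open immersion} if $\D(U)$ is the Verdier quotient of $\D(Y)$ by the modules over an idempotent algebra $Z$. We call $U$ the \emph{complement} of $Z$.
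\item A space is \emph{quasi-affine} if it admits an open immersion into some $\Spec(R)$.
\end{enumerate}
\end{defn}

Both classes of morphisms are stable under composition, base change and diagonals. We recall some formal properties from \cite[Lectures V--VI]{CS}. An open immersion $j$ is a monomorphism, and $j^*$ has fully faithful adjoints $j_!\dashv j^*\dashv j_*$, with
\begin{equation}\label{eq:jshriek}
j_!j^*\simeq\Fib(1\to Z)\otimes-.
\end{equation}
Let $U_1,\dots,U_n$ be the complements of $Z_1,\dots,Z_n$. Their intersection is the quotient by the localizing tensor ideal generated by the $Z_i$. This ideal consists of the objects killed by $\bigotimes_i\Fib(1\to Z_i)$. Their union is by definition the complement of $\bigotimes_iZ_i$, and
\begin{equation}\label{eq:union}
\D\Big(\bigcup_iU_i\Big)\simeq\varprojlim_{I\ne\emptyset}\D\Big(\bigcap_{i\in I}U_i\Big).
\end{equation}

\begin{lem}\label{lem:factor}
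Every morphism of quasi-affine spaces is an open immersion followed by an affine morphism of quasi-affine spaces. Quasi-affine spaces are closed under finite limits.
\end{lem}
\begin{proof}
If $j:U\to Y$ is open and $B$ is an algebra in $\D(U)$, then $\Spec_U(B)$ is open in $\Spec_Y(j_*B)$. So an affine morphism followed by an open immersion can be rewritten in the other order. In particular, a space which is open or affine over a quasi-affine space is quasi-affine.

Let $X\to Y$ be a morphism of quasi-affine spaces, with $X$ open in $\Spec(R)$. It factors as
\[
X\to X\times Y\to\Spec(R)\times Y\to Y .
\]
The diagonal of $Y$ is a base change of the diagonal of an affine space, so the first morphism is affine. The second is open and the third is affine. Exchanging the first two gives the factorization. Fiber products are then quasi-affine by base change.
\end{proof}

Let $\QAff$ be the site of quasi-affine spaces with finite open covers. To make it small, we pass to a small full subcategory which contains the spaces attached to dagger affinoids in \S\ref{sec:sheaves} and is closed under the finitary constructions we use. By \eqref{eq:union}, $\D$ is a sheaf, and hence the site is subcanonical.

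We use the following general result, which originates in work of Liu--Zheng, Mann \cite[\S A.5]{Mann} and Scholze. A \emph{six-functor formalism} provides an adjunction $f_!\dashv f^!$ for each $!$-able morphism $f$, such that $f_!$ is compatible with composition and base change and satisfies the projection formula.

\begin{thm}\label{thm:machine}
Let $\mathcal C$ be a small subcanonical site with finite limits, and let $\D$ be a $\mathsf{CAlg}(\mathsf{Pr}^L_{\mathsf{st}})$-valued sheaf on it. Let $\mathcal I$ and $\mathcal A$ be classes of morphisms which contain the equivalences and are stable under composition, base change and diagonals. Assume that:
\begin{itemize}
\item $\mathcal I$ consists of monomorphisms, and every morphism is $pj$ with $j\in\mathcal I$ and $p\in\mathcal A$;
\item for $j\in\mathcal I$ and $p\in\mathcal A$, the functor $j^*$ has a left adjoint $j_!$, the functor $p_*$ preserves colimits, and both satisfy base change and the projection formula;
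\item $j_!p'_*\to p_*j'_!$ is an equivalence in every Cartesian square formed from such $j$ and $p$.
\end{itemize}
Then:
\begin{enumerate}[(i)]
\item \cite[Proposition 3.3.3]{HM}, \cite{CLL}. $\D$ extends to a six-functor formalism on $\mathcal C$ in which all morphisms are $!$-able. On $\mathcal I$ and $\mathcal A$ it is given by $j_!$ and $p_*$ with their canonical exchange morphisms.
\item \cite[Theorem 3.4.11]{HM}. This extends to $\Shv(\mathcal C)$, where $\D$ takes colimits to limits. A morphism is $!$-able if all its base changes to objects of $\mathcal C$ are, or if it is $!$-able on a universal $!$-cover of its source or target.
\item \cite[\S4.6, Lemma 4.7.1]{HM}. For a $!$-able monomorphism $j$, the condition that $j^!\xrightarrow{\sim}j^*$ after every base change is local on the source and target. A covering family of such monomorphisms is a universal $!$-cover.
\end{enumerate}
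\end{thm}

This applies to $\QAff$, with $\mathcal I$ the open immersions and $\mathcal A$ the affine morphisms. Indeed, $p_*$ is a forgetful functor and $j_!$ is given by \eqref{eq:jshriek}, which gives base change and the projection formula. For the last hypothesis, both sides become $\Fib(1\to Z)\otimes p_*(-)$ after composing with the essentially surjective functor $j'^*$.

Call a morphism in $\Shv(\QAff)$ \emph{affine} if its base changes to quasi-affine spaces are affine. This is local on the target, because commutative algebras glue. Call a morphism an \emph{open immersion} if these base changes are inclusions of (possibly infinite) unions of open subspaces.

\begin{lem}\label{lem:formal}
In $\Shv(\QAff)$ the following hold.
\begin{enumerate}[(i)]
\item Open immersions are $!$-able and satisfy $j^!\simeq j^*$. Open covers are universal $!$-covers. Every $f_*$ commutes with restriction to open subspaces of the target.
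\item Affine morphisms are $!$-able and satisfy $p_!\simeq p_*$.
\item If $f:X\to Y$ is $!$-able with affine diagonal, there is a natural morphism $\theta:f_!\to f_*$, compatible with restriction on $Y$. If $g:X'\to X$ is such that $fg$ is affine, then $\theta$ is an equivalence on the image of $g_*$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Let $U=\bigcup_\alpha U_\alpha$ be a union of open subspaces of a quasi-affine space $Y$. Every base change of $U_\alpha\to U$ to $\QAff$ is an open immersion there. By Theorem \ref{thm:machine}(ii) and (iii), the $U_\alpha$ form a universal $!$-cover of $U$. Hence $j:U\to Y$ is $!$-able with $j^!\simeq j^*$. The first two assertions now follow from the same Theorem. The third follows by taking right adjoints in the base change formula for $j_!$.

(ii): Both $p_!$ and $p_*$ are the limit of the pushforwards along the base changes of $p$ to $\QAff$.

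(iii): Let $p_1,p_2$ be the projections from $X\times_YX$. Using $\Delta_*\simeq\Delta_!$, define $\theta$ to be adjoint to
\[
\varepsilon:f^*f_!\simeq p_{2,!}p_1^*\to p_{2,!}\Delta_*\Delta^*p_1^*\simeq\operatorname{id}.
\]
The morphism $g$ is the composite of its graph $\gamma:X'\to X'\times_YX$ with the projection $q$ to $X$. These are base changes of $\Delta$ and $fg$, so $g$ is affine. Therefore $f_!g_*\simeq(fg)_!\simeq f_*g_*$.

Base change identifies $f^*f_!g_*$ with $q_*\mathrm{pr}_{X'}^*$, and $\varepsilon g_*$ with restriction along $\gamma$. The counit $f^*f_*g_*\to g_*$ has the same description. Hence $\theta g_*$ is the equivalence just obtained.
\end{proof}

We say that a morphism $f$ in $\QAff$ \emph{satisfies duality} if the canonical morphisms
\begin{equation}\label{eq:comparison}
f^!1\otimes f^*\to f^!\qquad\text{and}\qquad t'^*f^!\to f'^!t^*
\end{equation}
are equivalences, the second for every base change $t$ in $\QAff$. This property is stable under composition. It holds for $\Spec_Y(B)\to Y$ whenever $B$ is dualizable, since then $f^!=B^\vee\otimes-$.

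\begin{prop}\label{prop:disk}
Let $\mathbb D\subseteq\Spec(K[T])$ be the complement of $E$. For every $Y\in\QAff$, the projection $f:\mathbb D\times Y\to Y$ satisfies duality, and $f^!\simeq f^*[1]$.
\end{prop}
\begin{proof}
Write $f=pj$, where $p:\Spec(K[T])\times Y\to Y$. Then $f^!=j^*p^!$, and $p^!N=\iHom(K[T],N)=\prod_{m\ge0}N$. Put
\[
N(\!(S)\!):=\Big(\varprojlim_m K[S]/S^m\otimes N\Big)[S^{-1}].
\]
By Lemma \ref{lem:idem}(ii) the limit is a $P$-module. So $N(\!(S)\!)$ is an $E$-module, and $j^*$ kills it.

As an object of $\D(Y)$, we have $N(\!(S)\!)=N[T]\oplus\prod_{m\ge1}S^mN$. The coefficient of $S$ is a morphism to $N$ which vanishes on $N[T]$. Its adjoint is a $K[T]$-linear morphism to $p^!N$, whose $m$-th component is the coefficient of $S^{m+1}$. We obtain a fiber sequence of $K[T]$-modules
\begin{equation}\label{eq:laurent}
p^*N\to N(\!(S)\!)\to p^!N .
\end{equation}
Applying $j^*$ gives $f^!\simeq f^*[1]$.

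Now let $F$ be either $-\otimes N'$ or a pullback $t^*$. The canonical maps $F\varprojlim\to\varprojlim F$ give a morphism from $F$ applied to \eqref{eq:laurent} to the sequence \eqref{eq:laurent} for $FN$. It is an equivalence on the left, and both middle terms are $E$-modules. Hence $Fp^!N\to p^!FN$ becomes an equivalence after $j^*$. This proves that both morphisms \eqref{eq:comparison} are equivalences.
\end{proof}

\section{Quasicoherent sheaves}\label{sec:sheaves}

\subsection{Dagger affinoids}

For a commutative Ind-Banach algebra $A$ and $a\in A$, put
\[
E_a:=A\otimes_{K[T]}E\quad(T\mapsto a),\qquad P_a:=A\otimes_{K[S]}P\quad(S\mapsto a).
\]
These are idempotent $A$-algebras in $\W$, representing the loci $|a|>1$ and $|a|<1$.

\begin{defn}
Let $A$ be a dagger algebra. Let $\N_A\subseteq\Mod_A(\W)$ be the localizing tensor ideal generated by the $E_a$ with $a\in A^\circ$. We set
\[
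\D(\Sp(A)):=\Mod_A(\W)/\N_A .
\]
\end{defn}

This is functorial in $A$. As a localizing subcategory, $\N_A$ is generated by the objects $E_a\otimes Q$ with $Q\in\W_0$, and these are compact by \eqref{eq:E}. Hence the unit of $\D(\Sp(A))$ is compact.

\begin{lem}\label{lem:generators}
If $t_1,\dots,t_n$ are generators of $A$, then the ideal $\N_A$ is generated by $E_{t_1},\dots,E_{t_n}$.
\end{lem}
\begin{proof}
Let $a\in A^\circ$. We must show that
\[
E_a\otimes_A\Fib(A\to E_{t_1})\otimes_A\dots\otimes_A\Fib(A\to E_{t_n})\simeq0.
\]
Lift $a$ to some $R=A_\varrho$. By base change it suffices to prove the same statement over $R$.

By \eqref{eq:E}, the object in question is the total fiber of a cube indexed by the subsets $J\subseteq\{1,\dots,n\}$. Its $J$-th vertex is the Koszul complex of $R\otimes P\otimes P^{\otimes J}$ with respect to $1-aS_0$ and the $1-t_iS_i$, $i\in J$. By (F1) these vertices lie in $\W_0$. So the total fiber is the pro-object, indexed by pairs $r,s<1$, obtained by replacing the first copy of $P$ by $P_r$ and the others by $P_s$.

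For an affinoid algebra $R'$ and $b\in R'$, multiplication by $1-bS$ on $R'\langle S/r\rangle$ is injective with closed image. Its cokernel is the ring of functions on $\{|b|\ge1/r\}$. So the $(r,s)$-th term of our pro-object is the augmented alternating \v Cech complex of
\[
U_r:=\{|a|\ge1/r\}\subseteq\Sp(R)
\]
with respect to its subdomains $U_r\cap\{|t_i|\ge1/s\}$.

As $a\in A^\circ$, the affinoid $U_r$ is disjoint from $\Sp(A)$. By (F2), these subdomains cover $U_r$ once $s$ is close enough to $1$. The term then vanishes, by Tate acyclicity and (F1). Such pairs $(r,s)$ are cofinal, so the pro-object is zero.
\end{proof}

Call a Cartesian square of dagger affinoids \emph{Tor-independent} if $B\otimes_AC\to B\widehat\otimes_AC$ is an equivalence for the corresponding algebras. Call a Cartesian square of dagger analytic varieties Tor-independent if it is so on admissible affinoid covers. Base change along an open immersion is Tor-independent \cite[Theorem 5.7]{BB}, and so is base change along a smooth morphism \cite[Proposition 3.15]{Soor23}.

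\begin{cor}\label{cor:functor}
The categories $\D(\Sp(A))$ define a functor $\Afnd\to\QAff$. It takes closed immersions to affine morphisms, preserves the final object and Tor-independent fiber products, and takes $\mathbb D^1_K$ to $\mathbb D$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:generators}, the space attached to $\Sp(A)$ is a finite intersection of open subspaces of $\Spec(A)$. Generators of $A$ give generators of any quotient of $A$. Generators of $B$ and of $C$ together give generators of $B\widehat\otimes_AC$, and $K$ needs no generators. This proves all but the last assertion. For that one, $K[T]\to W_1$ becomes an equivalence on the complement of $E$, by Lemma \ref{lem:idem}(iii).
\end{proof}

We use the same symbol for a dagger affinoid and its image in $\QAff$.

\begin{prop}\label{prop:opens}
This functor takes inclusions of affinoid subdomains to open immersions, and finite covers by affinoid subdomains to open covers.
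\end{prop}
\begin{proof}
Let $X=\Sp(A)$ and $a\in A$. Let $g$ be $T-a$ or $1-aT$. It is a nonzerodivisor in $A[T]$, and hence in $A\langle T\rangle^\dagger$ by (F4). By Corollary \ref{cor:functor}, $\Sp(A\langle T\rangle^\dagger/g)$ is the complement of $E_T$ in $\Spec_X(A[T]/g)$.

For $g=T-a$, this says that $\{|a|\le1\}$ is the complement of $E_a$ in $X$.

For $g=1-aT$, it says that $\{|a|\ge1\}$ is the complement of $P_a[1/a]$ in $\Spec_X(A[1/a])$. By Lemma \ref{lem:idem}(ii), $A\to A[1/a]$ is an equivalence on the complement of $P_a$. Hence $\{|a|\ge1\}$ is the complement of $P_a$ in $X$.

These two open subspaces cover $X$, because $E_a\otimes_AP_a\simeq0$ by Lemma \ref{lem:idem}(iv).

Every rational subdomain is obtained by iterating these two kinds of localization. Every finite affinoid cover is refined by a composite of covers of the form $\{|a|\le1\}\cup\{|a|\ge1\}$; see \cite[\S7.2.4, \S8.2.2]{BGR} and, for dagger spaces, the proof of \cite[Proposition 3.4]{Soor23}. So rational subdomains are open, and finite rational covers are open covers.

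Finally, by Gerritzen--Grauert, an affinoid subdomain $U\subseteq X$ is a finite union of rational subdomains $U_i$ of $X$. These are also rational in $U$, and their intersections are preserved by Corollary \ref{cor:functor}. Applying \eqref{eq:union} in $U$ and in $X$ identifies $U$ with the open subspace $\bigcup_iU_i$ of $X$. The assertion on covers follows by refinement.
\end{proof}

\subsection{Dagger analytic varieties}

By Corollary \ref{cor:functor} and Proposition \ref{prop:opens}, the functor $\Afnd\to\Shv(\QAff)$ takes the \v Cech nerves of finite affinoid covers to colimit diagrams. So it extends to a colimit-preserving functor $L$ on sheaves for the weak G-topology on $\Afnd$. A dagger analytic variety $X$ defines such a sheaf, and we put
\begin{equation}\label{eq:DX}
\D(X):=\D(LX)\simeq\varprojlim_{\Sp(A)\to X}\D(\Sp(A)).
\end{equation}
By construction $\D$ is a sheaf for the strong G-topology.

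\begin{lem}\label{lem:global}
The functor $L$ takes open immersions of dagger analytic varieties to open immersions, and admissible covers to covers. It preserves Tor-independent fiber products. If $f$ is separated, then $Lf$ has affine diagonal.
\end{lem}
\begin{proof}
Covers are preserved because colimits are. Let $U\subseteq Y$ be admissible open. We claim that
\[
L(U\times_YX)\simeq LU\times_{LY}LX\qquad\text{for every }X\to Y.
\]
If $Y$ is affinoid, write $U$ as a colimit of affinoid subdomains and $X$ as a colimit of affinoids. The claim then follows from Corollary \ref{cor:functor}, as colimits are universal.

For general $Y$, this shows that the transformation $L(U\times_YY')\to LY'$ is Cartesian as $Y'$ runs over the affinoids over $Y$. Descent in the $\infty$-topos $\Shv(\QAff)$ gives the claim for affinoid $X$. Taking colimits gives it for all $X$.

By the claim and Proposition \ref{prop:opens}, $LU\to LY$ is locally the inclusion of a union of open subspaces, so it is an open immersion. Preservation of Tor-independent fiber products can now be checked on affinoid covers, where it is Corollary \ref{cor:functor}.

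Let $f:X\to Y$ be separated. Then $LX\times_{LY}LX$ is covered by the open subspaces $LU\times_{LV}LU'$, with $V\subseteq Y$ and $U,U'\subseteq f^{-1}(V)$ affinoid. The preimage of such a subspace under the diagonal is $L(U\cap U')$. By separatedness, $U\cap U'$ is affinoid, and generators of $\mathcal O(U)$ and $\mathcal O(U')$ together generate $\mathcal O(U\cap U')$. So $L(U\cap U')\to LU\times_{LV}LU'$ is affine, by Lemma \ref{lem:generators}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $A$ be a dagger algebra and $M\in\Mod_A(\V)$. We claim that $M$ is right orthogonal to $\N_A$. Let $a\in A^\circ$ and $Q=\prolim_jQ_j\in\W_0$. By \eqref{eq:E} and Lemma \ref{lem:hom}(i),
\[
\RHom_A(E_a\otimes Q,M)\simeq\varinjlim_{r,j}\RHom_A\big(\Cofib(1-aS\mid A\otimes P_r)\otimes Q_j,\,M\big).
\]
Fix $r<1$. By (F2), we have $|a|<1/r$ on $\Sp(A_\varrho)$ for $\varrho$ close to $1$. Then $1-aS$ is a unit in $A_\varrho\langle S/r\rangle$, and hence in $A\otimes P_r$. So every term of the colimit vanishes, which proves the claim.

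It follows that $\Mod_A(\V)\to\D(\Sp(A))$ is fully faithful. This functor is symmetric monoidal, preserves colimits and is natural in $A$. Taking the limit \eqref{eq:DX} gives the embeddings $\QCoh(X)\subseteq\D(X)$, compatible with pullbacks. Since $\QCoh$ is a sheaf \cite[Theorem 1.1]{Soor23}, membership in $\QCoh(X)$ is a local condition.

It remains to compare pushforwards along a qcqs morphism. Both commute with restrictions, by \cite[Proposition 3.6]{Soor23} and Lemma \ref{lem:formal}(i). So we may assume that the target is affinoid. Using finite covers of the source, first for a separated source and then in general, we may assume that the source is affinoid too. Embed each $\D(\Sp(A))$ in $\Mod_A(\W)$ as the right orthogonal of $\N_A$. Under these embeddings pushforward is restriction of scalars, and by the claim each $M\in\Mod_A(\V)$ corresponds to itself.
\end{proof}

\section{Pushforward with compact supports}

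\subsection{Construction and comparison}\label{sec:shriek}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i), (ii): By Lemma \ref{lem:global}, $Lf$ is a morphism in $\QAff$ locally on open covers of its source and target. By Lemma \ref{lem:formal}(i) and Theorem \ref{thm:machine}(ii), it is $!$-able. We define $f_!:=(Lf)_!$ and $f^!:=(Lf)^!$. The stated properties follow from those of a six-functor formalism, together with Lemmas \ref{lem:formal}(i) and \ref{lem:global}.

(iii): We need the following from \cite[\S4.1]{Soor23}. If $M\in\QCoh(X)$ is compactly supported relative to $Y$, there is an admissible cover $\{X_0,U\}$ of $X$ with $M|_{X_0}\simeq0$ and $U\to Y$ qcqs. If $f$ is exhaustible, then every $M\in\QCoh(X)$ is functorially a colimit of compactly supported objects $M_\lambda$, with
\[
f_cM=\varinjlim_\lambda f_*M_\lambda;
\]
see \cite[Lemma 4.11]{Soor23} and the formula following it.

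Partially proper morphisms are separated, so Lemmas \ref{lem:global} and \ref{lem:formal}(iii) give $\theta:f_!\to f_*$. Since $f_!$ preserves colimits, it suffices to prove two things for compactly supported $M$: that $f_*M$ is the same in $\QCoh$ and in $\D$, and that $\theta_M$ is an equivalence. The first follows from Theorem \ref{thm:A}, because $M$ is the pushforward of $M|_U$, and both $U\to X$ and $U\to Y$ are qcqs.

The second is local on $Y$. So we may assume that $Y=\Sp(A)$, and that $X$ has admissible affinoid covers $\{X_\alpha\}$ and $\{X'_\alpha\}$ with $X_\alpha\Subset_YX'_\alpha$. Finitely many $X_\alpha$ cover $U$. Then $M$ is the finite limit of the pushforwards of its restrictions to their intersections, as one checks on $X_0$ and on $U$. We may therefore assume that $M$ is a pushforward from a single $X_\alpha$.

Write $X_\alpha=\Sp(B)$ and $X'_\alpha=\Sp(B')$. By the definition of $\Subset_Y$, there is a surjection $A\langle T_1,\dots,T_n\rangle^\dagger\to B'$ such that the images $t_i$ of the $T_i$ satisfy $|t_i|<1$ on $X_\alpha$. By (F2), the same inequalities hold on $\Sp(B_\varrho)$ for some $\varrho>1$. For this \emph{fixed} $\varrho$, the element $1-t_iS$ is a unit in $B_\varrho\langle S/r\rangle$ for \emph{all} $r<1$. Hence
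\[
B\otimes_{B'}E_{t_i}\simeq0 .
\]
By Lemma \ref{lem:generators}, $\N_{B'}$ is generated by $\N_A$ and the $E_{t_i}$. So it is killed in $\Mod_B(\D(Y))$. Thus $X_\alpha\to LX$ factors through a morphism $g:\Spec_Y(B)\to X'_\alpha\to LX$ over $Y$. Now $M$ lies in the image of $g_*$ and $fg$ is affine, so $\theta_M$ is an equivalence by Lemma \ref{lem:formal}(iii).
\end{proof}

\subsection{Grothendieck duality}\label{sec:duality}

We begin with a morphism of affinoids $f:X=\Sp(B)\to Y=\Sp(A)$. Choose a surjection $C=A\langle T_1,\dots,T_n\rangle^\dagger\to B$, and factor $f$ as
\[
X\xrightarrow{\ i\ }\mathbb D^n_Y\xrightarrow{\ \pi\ }Y .
\]
By Corollary \ref{cor:functor} and Proposition \ref{prop:disk}, $i$ is affine, $\pi$ satisfies duality, and $\pi^!\simeq\pi^*[n]$. Therefore
\begin{equation}\label{eq:local}
f^!\simeq i^!\pi^*[n].
\end{equation}

\begin{prop}\label{prop:formula}
Let $N\in\QCoh(Y)$ be bounded below. Then $f^!N$ lies in $\QCoh(X)$ and equals $\iHom_C(B,C\otimes_AN)[n]$, computed in $\Mod_C(\V)$. If $N$ has finitely generated cohomology modules, so does $f^!N$.
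\end{prop}
\begin{proof}
Put $N'=C\otimes_AN[n]=W_n\otimes N[n]$, which is bounded below by (F4). Use the right orthogonal embeddings from the proof of Theorem \ref{thm:A}. The functor $i_*$ is induced on quotient categories by restriction of scalars. So $i^!N'$ corresponds to the $B$-module $\iHom_C(B,N')$ formed in $\W$.

Let $F$ be a resolution of $B$ by finite free $C$-modules, and let $F_k$ be its subcomplex in degrees $\ge-k$. In both $\V$ and $\W$,
\[
\iHom_C(B,N')\simeq\varprojlim_kF_k^\vee\otimes_CN' .
\]
If $N'\in\V^{\ge c}$, the fiber of the map from the limit in $\V$ to the $k$-th term lies in $\V^{\ge c+k+1}$. By Lemma \ref{lem:hom}(ii) the two limits agree. The same estimate shows that each cohomology object of the limit is one of $F_k^\vee\otimes_CN'$ for large $k$. The last assertion now follows from (F3) and (F4).
\end{proof}

\begin{prop}\label{prop:tor}
The following are equivalent:
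\begin{enumerate}[(i)]
\item $B$ has finite Tor-dimension as an abstract $A$-module;
\item $B$ has finite projective dimension as an abstract $C$-module;
\item $f$ satisfies duality;
\item $f^!1_Y\otimes f^*\to f^!$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Let $z\in\Sp(C)$ lie over $y\in\Sp(A)$, and write $k(z)$ and $k(y)$ for the residue fields. The ring $C$ is flat over $A$, and $C_y:=C\otimes_Ak(y)$ is a Washnitzer algebra over $k(y)$, hence regular. Since $C$ is Noetherian of finite dimension, (ii) holds if and only if $B\otimes_Ck(z)$ is bounded for every $z$.

(i) $\Leftrightarrow$ (ii): One direction follows from
\[
B\otimes_Ck(z)\simeq(B\otimes_Ak(y))\otimes_{C_y}k(z),
\]
and the other from the flatness of $C$ over $A$.

(ii) $\Rightarrow$ (iii): By (F3), $B$ is dualizable in $\D(\mathbb D^n_Y)$. So $i$ satisfies duality, and hence so does $f=\pi i$.

(iii) $\Rightarrow$ (iv) holds by definition.

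(iv) $\Rightarrow$ (ii): The functor $f^!$ preserves direct sums, and $1_X$ is compact. By \eqref{eq:local} and Theorem \ref{thm:A}, the functor $N\mapsto\RHom_C(B,C\otimes_AN)$ therefore preserves direct sums in $\QCoh(Y)$. Consider the objects $G\in\Mod_C(\V)$ for which
\begin{equation}\label{eq:sums}
\bigoplus_{m\ge0}\RHom_C(B,G[m])\to\RHom_C\Big(B,\bigoplus_{m\ge0}G[m]\Big)
\end{equation}
is an equivalence. They form a thick subcategory containing $C_y$. Since $C_y$ is regular, it also contains $k(z)$.

The complex $B\otimes_Ck(z)$ splits as $\bigoplus_mH_m[m]$, where the $H_m$ are finite-dimensional $k(z)$-vector spaces. For $G=k(z)$, the morphism \eqref{eq:sums} induces $\bigoplus_mH_m^\vee\to\prod_mH_m^\vee$ on $H^0$. Hence only finitely many $H_m$ are nonzero.
\end{proof}

A morphism $f:X\to Y$ is \emph{locally of finite Tor-dimension} if $X$ has an admissible cover by affinoids $U$, each mapping to an affinoid open $V\subseteq Y$, such that $\mathcal O(U)$ has finite Tor-dimension over $\mathcal O(V)$. Examples are flat morphisms, local complete intersection morphisms, and all morphisms with smooth target.

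\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $U\subseteq X$ and $V\subseteq Y$ be affinoid opens with $f(U)\subseteq V$, and let $f_U:U\to V$ be the restriction. By Theorem \ref{thm:B}(ii),
\[
(f^!N)|_U\simeq f_U^!(N|_V),
\]
compatibly with the morphisms \eqref{eq:comparison}.

(i): Being bounded below with finitely generated cohomology is preserved by restriction to affinoid subdomains. Indeed, such an object is the filtered colimit of its truncations, and (F3) and (F4) apply to those. So the assertion is local, and follows from Proposition \ref{prop:formula}.

(ii): The restriction $\D(Y)\to\D(V)$ is essentially surjective. So the stated equivalence follows from Proposition \ref{prop:tor}, and so does compatibility with base change, using Lemma \ref{lem:global}. Since $f^!1_Y\in\QCoh(X)$ by (i), the functor $f^!1_Y\otimes f^*$ preserves $\QCoh$.

(iii): The fiber product $X\times_YX$ is Tor-independent. Let $p_1,p_2$ be its projections and $\Delta$ the diagonal. Both $f$ and $\Delta$ are locally of finite Tor-dimension. By (ii),
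\begin{equation}\label{eq:verdier}
1_X\simeq\Delta^!p_1^!1_X\simeq\Delta^!p_2^*f^!1_Y\simeq\Delta^!1\otimes f^!1_Y .
\end{equation}
Take $U=\Sp(B)$ and $V=\Sp(A)$ as above, and put $B^e=B\widehat\otimes_AB$. The kernel $I$ of $B^e\to B$ is locally generated by a regular sequence of length $d$, and $I/I^2=\Omega^1_{B/A}$. Proposition \ref{prop:formula} and the fundamental local isomorphism \cite[III.7]{RD} give
\[
(\Delta^!1)|_U\simeq\iHom_{B^e}(B,B^e)\simeq\Big(\bigwedge\nolimits^dI/I^2\Big)^\vee[-d].
\]
The last isomorphism is independent of the regular sequence and commutes with flat base change. So it is compatible with shrinking $U$ and $V$. Mapping spaces between line bundles are discrete, so these isomorphisms glue to
\[
\Delta^!1\simeq(\Omega^d_{X/Y})^\vee[-d].
\]
By \eqref{eq:verdier}, $f^!1_Y\simeq\Omega^d_{X/Y}[d]$, and (ii) completes the proof.
\end{proof}

We finish with the absolute case, where compact supports can be made explicit.

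\begin{cor}[Serre duality]\label{cor:serre}
Let $X$ be any dagger analytic variety, with structure morphism $f$, and put $\omega^\bullet_X:=f^!K$.
\begin{enumerate}[(i)]
\item On every affinoid open, $\omega_X^\bullet$ is a bounded coherent dualizing complex. For all $M\in\QCoh(X)$,
\[
\RHom(M,\omega_X^\bullet)\simeq\RHom_\W(f_!M,K).
\]
\item Let $X=\Sp(A)$, with generators $t_1,\dots,t_n$. Let $M$ be a finitely generated $A$-module, spread out to a finite $A_\varrho$-module $M_\varrho$. For $1<\sigma\le\varrho$, let $C_\sigma^\bullet$ be the complex of Banach spaces
\[
M_\varrho\to\prod_iM_\varrho(|t_i|\ge\sigma)\to\prod_{i<j}M_\varrho(|t_i|,|t_j|\ge\sigma)\to\cdots,
\]
beginning in degree $0$. Then $f_!M\simeq\prolim_{\sigma>1}C_\sigma^\bullet$, and
\[
\operatorname{Ext}^q_A(M,\omega_X^\bullet)\cong\varinjlim_{\sigma>1}H^q\big(\operatorname{Hom}_{\mathrm{cont}}(C^\bullet_\sigma,K)\big).
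\]
\end{enumerate}
\end{cor}
\begin{proof}
(i): On $\Sp(W_n/I)$, Proposition \ref{prop:formula} gives $\omega_X^\bullet\simeq\iHom_{W_n}(W_n/I,W_n)[n]$. This is a dualizing complex because $W_n$ is regular. The displayed equivalence is the adjunction $f_!\dashv f^!$.

(ii): Factor $f$ through the open immersion $X\to\Spec(A)$. By \eqref{eq:jshriek} and Lemma \ref{lem:generators}, $f_!M$ is the tensor product over $A$ of $M$ with the objects $\Fib(A\to E_{t_i})$. This is the colimit over $1<\varrho'\le\varrho$ of the corresponding objects for $M_{\varrho'}$.

As in the proof of Lemma \ref{lem:generators}, each of these is the pro-system of the complexes $C^\bullet_\sigma$ formed on $\Sp(A_{\varrho'})$. For $\sigma\le\varrho'$, the space $\Sp(A_\varrho)$ is covered by $\Sp(A_{\varrho'})$ and the loci $|t_i|\ge\sigma$. By Tate acyclicity, the transition maps in $\varrho'$ are therefore equivalences. This proves the first formula. The second follows from (i), Lemma \ref{lem:hom}(i) and (F1).
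\end{proof}

\begin{rmk}
In Corollary \ref{cor:serre}(ii), the complex $\RHom_\W(K,f_!M)=R\varprojlim_\sigma C_\sigma^\bullet$ is the local cohomology of $M_\varrho$ along $X\subseteq\Sp(A_\varrho)$. So $f_!$ refines the compactly supported cohomology of dagger affinoids used in \cite[\S4]{GK}. For the closed unit disk, the proof of Lemma \ref{lem:idem}(iii) gives $f_!1\simeq SP[-1]$. Up to a shift, the one object which we adjoined to $\V$ is the compactly supported cohomology of that disk.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} T.~Abe and C.~Lazda, \emph{Proper pushforwards on analytic adic spaces}, Q. J. Math., doi:10.1093/qmath/haae066.

\bibitem{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem{BB} F.~Bambozzi and O.~Ben-Bassat, \emph{Dagger geometry as Banach algebraic geometry}, J. Number Theory 162 (2016), 391--462.

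\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, preprint, 2025.

\bibitem{GK} E.~Grosse-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. Reine Angew. Math. 519 (2000), 73--95.

\bibitem{RD} R.~Hartshorne, \emph{Residues and duality}, with an appendix by P.~Deligne, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem{vdP} M.~van der Put, \emph{Serre duality for rigid analytic spaces}, Indag. Math. 3 (1992), 219--235.

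\bibitem{RC} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem{Schneider} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem{Condensed} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), arXiv:2605.03658.

\bibitem{Soor23} A.~Soor, \emph{Quasicoherent sheaves for dagger analytic geometry}, arXiv:2311.03101.

\bibitem{Soor26} A.~Soor, \emph{Ind-Banach approach to Grothendieck duality in rigid-analytic geometry}, arXiv:2606.10057.

\bibitem{Verdier} J.-L.~Verdier, \emph{Base change for twisted inverse image of coherent sheaves}, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 393--408.

\end{thebibliography}

\end{document}
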